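\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\nor}[1]{\lVert #1\rVert}
\DeclareMathOperator{\locc}{LOCC}

\begin{document}

\title[State Convertibility in Semi-finite Factors]{A Short Proof of the State Convertibility Theorem for Semi-finite Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Crann, Kribs, Levene and Todorov that, for a semi-finite factor and its commutant, approximate conversion of pure states by local operations and classical communication (LOCC) is governed by majorisation. Necessity comes from a single triangle inequality, which adapts a matrix argument of Gheorghiu and Griffiths. Sufficiency comes from a separation argument and one intertwining contraction. The proof needs no reduction to one-way protocols, no standard form and no continuity theorem for dilations, and it assumes no theorem on unitary mixing. The equivalence of one-way, general LOCC and separable conversion is obtained as a corollary.
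\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a resource, and the most basic way to compare two entangled states is to ask whether one can be made from the other. Suppose that Alice and Bob share a pure state $\psi$, that each may operate on their own part of the system, and that they may exchange classical messages. Which pure states $\vphi$ can they produce? For finite-dimensional systems, Nielsen \cite{nielsen} showed that $\vphi$ can be reached exactly when the reduced density matrix $\rho_\psi$ is majorised by $\rho_\vphi$. Owari, Braunstein, Nemoto and Murao \cite{obnm} obtained the same criterion for approximate conversion on a tensor product of separable Hilbert spaces.

With infinitely many degrees of freedom there may be no tensor product to work with, and the two parties are described by a von Neumann algebra $\A\subseteq\BH$ and its commutant. Crann, Kribs, Levene and Todorov defined LOCC maps in this setting and proved that Nielsen's criterion characterises approximate convertibility whenever $\A$ is a semi-finite factor \cite[Theorem 5.3]{cklt}. The longest part of their argument is an approximate version of the Lo--Popescu reduction \cite{lp} to one-way protocols. It is proved in the standard form by induction on the number of rounds, and then transferred to other representations by amplification. Both implications of their theorem also depend on Hiai's results on unitary orbits and unitary mixing \cite{hiai}, and on the continuity of Stinespring dilations \cite{ksw}.

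Van Luijk, Stottmeister, Werner and Wilming \cite{lsww} later treated factors of all types; see also \cite[Section 7]{luijk}. Their criterion is membership of the closed convex hull of a unitary orbit. This approach also passes through a reduction to one-way protocols, and the semi-finite statement is recovered by means of majorisation theory. A recent reformulation in terms of stochastic operators \cite{mns} takes their theorem as an input.

In this paper we prove the theorem of \cite{cklt}, in its full generality, by a more direct route. For necessity we use only the fact that an LOCC map has Kraus operators $ab$ with $a\in\A$ and $b\in\A'$. Such an operator sends the range of a projection $p\in\A$ into the range of a projection in $\A$ of no larger trace, and the majorisation inequalities follow. For matrices this idea is due to Gheorghiu and Griffiths \cite{gg}. We show that it needs no Schmidt decomposition and tolerates errors, so that the one-way reduction can be dropped. For sufficiency we align two chains of projections, apply the Hahn--Banach theorem, and read off Bob's measurement from the entries of a contraction. Both arguments work in the given representation and treat types I and II together. Apart from textbook von Neumann algebra theory, we quote only the Kraus decomposition and the spectral formula for singular values.

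Section~\ref{s:prelim} fixes notation, and Section~\ref{s:locc} describes LOCC maps and their Kraus operators. Section~\ref{s:conv} gives one necessary and one sufficient condition for approximate convertibility. In Section~\ref{s:main} both are matched with majorisation. A short outlook closes the paper.

\section{Preliminaries}\label{s:prelim}

Throughout, $H$ is a separable Hilbert space and $\A\subseteq\BH$ is a von Neumann algebra with a normal semi-finite faithful trace $\tau$. For $\xi\in H$ let $\om_\xi(x)=(x\xi,\xi)$, $x\in\BH$. For a projection $p$ let $p^\perp=1-p$. We call projections $p,q$ \emph{nested} if $p\le q$ or $q\le p$, and we write $p\sim q$ for Murray--von Neumann equivalence in $\A$. If $\A$ is a factor and $\tau(p)<\infty$, the comparison theory of projections \cite[Section V.1]{tak} gives:
\begin{enumerate}
\item[(C1)] if $\tau(p)\le\tau(q)$, then $p$ is equivalent to a subprojection of $q$;
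\item[(C2)] if $\tau(p)=\tau(q)$, then $p\sim q$ and $p^\perp\sim q^\perp$.
\end{enumerate}

Let $\xi\in H$ be a unit vector. Its \emph{density} is the positive operator $\rho_\xi\in L^1(\A,\tau)$ with $\om_\xi(a)=\tau(\rho_\xi a)$ for $a\in\A$. The spectral projections
\[
e^\xi_\lambda=\chi_{(\lambda,\infty)}(\rho_\xi),\qquad \lambda>0,
\]
are mutually nested and satisfy $\tau(e^\xi_\lambda)\le1/\lambda$. The \emph{singular value function} $t\mapsto\mu_t(\rho_\xi)$ is the non-negative, non-increasing function on $(0,\infty)$ determined by
\begin{equation}\label{eq:mu}
\mu_t(\rho_\xi)>\lambda\iff t<\tau(e^\xi_\lambda);
\end{equation}
see \cite[Proposition 2.2]{fk}. Put
\[
K_\xi(s)=\int_0^s\mu_t(\rho_\xi)\,dt,\qquad 0\le s\le\infty .
\]
We need the following familiar form of Ky Fan's inequality.

\begin{lemma}\label{l:kyfan}
Every projection $p\in\A$ satisfies $\nor{p\xi}^2\le K_\xi(\tau(p))$. Equality holds if $p$ and $e^\xi_\lambda$ are nested for every $\lambda>0$.
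\end{lemma}

\begin{proof}
The spectral theorem, \eqref{eq:mu} and Tonelli's theorem give
\[
\nor{p\xi}^2=\int_0^\infty\tau(pe^\xi_\lambda)\,d\lambda,
\qquad
K_\xi(\tau(p))=\int_0^\infty\min\{\tau(p),\tau(e^\xi_\lambda)\}\,d\lambda .
\]
The first integrand is at most the second, and they agree when $p$ and $e^\xi_\lambda$ are nested.
\end{proof}

In particular, $K_\xi(\infty)=K_\xi(\tau(1))=1$. For unit vectors $\psi$ and $\vphi$, the \emph{majorisation} relation $\rho_\psi\prec\rho_\vphi$ means that $K_\psi(s)\le K_\vphi(s)$ for all $s>0$. The usual additional requirement $\tau(\rho_\psi)=\tau(\rho_\vphi)$ is automatic.

\section{LOCC Maps and Their Kraus Operators}\label{s:locc}

In this section we recall the class of maps introduced in \cite[Definition 3.1]{cklt}, and record the one property of it that we need. All maps are normal and completely positive on $\BH$, and sums of maps converge pointwise in the weak* topology. A \emph{channel} is a unital map, and $\Theta_*(\om)=\om\circ\Theta$.

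\begin{definition}\label{d:locc}
An \emph{instrument} is a countable family of maps whose sum is a channel.
\begin{enumerate}[(i)]
\item Consider an instrument $(\Phi_k\circ\Psi_k)_k$ in which each $\Phi_k$ is an $\A$-bimodule map and each $\Psi_k$ is an $\A'$-bimodule map. It is \emph{one-way right} if all $\Phi_k$ are unital, and \emph{one-way left} if all $\Psi_k$ are unital. The sums of such instruments form the sets $\locc^r(\A)$ and $\locc^l(\A)$, respectively.
\item An instrument is \emph{linked} to $(\Theta_k)_k$ if it is obtained by choosing a one-way instrument $(\Theta_{ki})_i$ for each $k$, partitioning the family $(\Theta_k\circ\Theta_{ki})_{k,i}$, and summing over each part.
\item The set $\locc(\A)$ consists of the sums of those instruments which can be reached from a one-way instrument by finitely many links.
\end{enumerate}
\end{definition}

Call a map $\Theta$ \emph{separable} if it can be written as a countable sum
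\begin{equation}\label{eq:sep}
\Theta(x)=\sum_k c_k^*xc_k,\qquad c_k=a_kb_k,\quad a_k\in\A,\ b_k\in\A'.
\end{equation}
The next observation is standard, and we include its proof.

\begin{lemma}\label{l:sep}
Every map in $\locc(\A)$ is a separable channel.
\end{lemma}

\begin{proof}
By Kraus' theorem \cite{kraus}, any normal completely positive map on $\BH$ is a countable sum $\Psi(x)=\sum_i a_i^*xa_i$ with $a_i\in\BH$. If $\Psi$ is an $\A'$-bimodule map and $e\in\A'$ is a projection, then
\[
\sum_i(ea_ie^\perp)^*(ea_ie^\perp)=e^\perp\Psi(e)e^\perp=\Psi(e^\perp ee^\perp)=0 .
\]
The same holds with $e$ and $e^\perp$ exchanged, so $a_i$ commutes with $e$. Hence $a_i\in\A$. Likewise, $\A$-bimodule maps have Kraus operators in $\A'$. The maps in Definition~\ref{d:locc} are built from these by compositions and countable sums. Both operations preserve the form \eqref{eq:sep}, because $\A$ commutes with $\A'$ and, for $x\ge0$, all the series have positive terms and may be rearranged.
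\end{proof}

\section{Approximate Convertibility}\label{s:conv}

We now prove the two estimates that involve channels. Neither requires $\A$ to be a factor. From here on, $\psi$ and $\vphi$ are unit vectors in $H$.

\begin{definition}
The vector $\psi$ is \emph{approximately convertible} to $\vphi$ via a class of channels if the infimum of $\nor{\Theta_*(\om_\psi)-\om_\vphi}$ over all $\Theta$ in the class is zero. The norm is that of $\BH_*$.
\end{definition}

The first estimate is an obstruction to conversion. The choice of the projections $p_k$ in its proof follows \cite[Lemma 1]{gg}.

\begin{proposition}\label{p:nec}
If $\psi$ is approximately convertible to $\vphi$ via separable channels, then $\nor{p\psi}^2\le K_\vphi(\tau(p))$ for every projection $p\in\A$.
\end{proposition}

\begin{proof}
Let $0<\ep<1$ and choose a channel $\Theta$ of the form \eqref{eq:sep} with $\nor{\Theta_*(\om_\psi)-\om_\vphi}\le\ep^2$. Write $c_k\psi=\alpha_k\vphi+\eta_k$ with $\alpha_k\in\mathbb C$ and $\eta_k\perp\vphi$. Evaluating $\Theta_*(\om_\psi)-\om_\vphi$ at the projections onto $\{\vphi\}^\perp$ and $\mathbb C\vphi$ gives
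\[
\sum_k\nor{\eta_k}^2\le\ep^2,\qquad\sum_k|\alpha_k|^2\ge1-\ep^2 .
\]
Let $p_k\in\A$ be the range projection of $a_kp$. By the polar decomposition, $p_k$ is equivalent to a subprojection of $p$. Thus $\tau(p_k)\le\tau(p)$, and Lemma~\ref{l:kyfan} gives $\nor{p_k^\perp\vphi}^2\ge1-K_\vphi(\tau(p))$. Moreover $p_k^\perp c_kp=p_k^\perp a_kp\,b_k=0$, so
\[
\alpha_k\,p_k^\perp\vphi=p_k^\perp\bigl(c_kp^\perp\psi-\eta_k\bigr).
\]
Since $\sum_kc_k^*c_k=1$, the triangle inequality in $\ell^2(H)$ yields
\[
\sqrt{1-\ep^2}\,\sqrt{1-K_\vphi(\tau(p))}
\le\Bigl(\sum_k\nor{\alpha_kp_k^\perp\vphi}^2\Bigr)^{1/2}
\le\nor{p^\perp\psi}+\ep .
\]
Letting $\ep\to0$ and squaring, we obtain $1-K_\vphi(\tau(p))\le1-\nor{p\psi}^2$.
\end{proof}

The second estimate produces a protocol of the kind known from finite dimensions \cite{lp,js}: Bob measures once, and Alice applies a unitary depending on the outcome.

\begin{proposition}\label{p:suf}
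Let $\ep>0$, let $u_1,\dots,u_n\in\A$ be unitaries and let $(t_i)_{i=1}^n$ be a probability vector. If the functional
\[
\delta=\Bigl(\sum_{i=1}^nt_i\,\om_{u_i\vphi}-\om_\psi\Bigr)\Big|_\A
\]
has norm at most $\ep^2$, then $\nor{\Theta_*(\om_\psi)-\om_\vphi}\le4\ep$ for some $\Theta\in\locc^l(\A)$.
\end{proposition}

\begin{proof}
Let $(\pi,L,\zeta)$ be the GNS triple of the positive part $\delta_+$ of $\delta$, so that $\nor\zeta^2=\nor{\delta_+}\le\ep^2$. Put $\xi_i=\sqrt{t_i}\,u_i\vphi$. Since $\delta(a^*a)\le\delta_+(a^*a)$, we have
\[
\sum_{i=1}^n\nor{a\xi_i}^2\le\nor{a\psi}^2+\nor{\pi(a)\zeta}^2,\qquad a\in\A .
\]
Hence there is a contraction $T\colon H\oplus L\to H^n$ with
\[
T(a\psi,\pi(a)\zeta)=(a\xi_1,\dots,a\xi_n),\qquad a\in\A,
\]
which vanishes on the orthogonal complement of the vectors $(a\psi,\pi(a)\zeta)$. That complement is invariant under $\A$, so $T$ intertwines the actions of $\A$ on $H\oplus L$ and $H^n$. Writing $T(\xi,0)=(b_1\xi,\dots,b_n\xi)$ for $\xi\in H$, we therefore have
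\begin{equation}\label{eq:bob}
b_i\in\A',\qquad\sum_{i=1}^nb_i^*b_i\le1,\qquad
\sum_{i=1}^n\nor{\xi_i-b_i\psi}^2=\nor{T(0,\zeta)}^2\le\ep^2 .
\end{equation}

Set $b_0=(1-\sum_{i=1}^nb_i^*b_i)^{1/2}$ and $u_0=1$. The maps $\Phi_i(x)=b_i^*xb_i$ and $\Psi_i(x)=u_ixu_i^*$ define a channel $\Theta=\sum_{i=0}^n\Phi_i\circ\Psi_i$ in $\locc^l(\A)$. By \eqref{eq:bob}, the vectors $\eta=(u_i^*b_i\psi)_{i=1}^n$ and $\eta'=(\sqrt{t_i}\,\vphi)_{i=1}^n$ in $H^n$ satisfy $\nor{\eta-\eta'}\le\ep$ and $\nor\eta\le\nor{\eta'}=1$. For a contraction $x\in\BH$,
\[
\om_\psi(\Theta(x))-\om_\vphi(x)=\om_{b_0\psi}(x)+(\om_\eta-\om_{\eta'})(x\oplus\dots\oplus x).
\]
The first term has modulus at most $\nor{b_0\psi}^2=1-\nor\eta^2\le2\ep$. The second has modulus at most $2\nor{\eta-\eta'}\le2\ep$.
\end{proof}

\section{The Main Theorem}\label{s:main}

One more lemma is needed. It says that, in a factor, a single unitary turns Ky Fan's inequality into an equality along a whole finite chain.

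\begin{lemma}\label{l:align}
Let $\A$ be a factor and let $q_1\le\dots\le q_m$ be projections in $\A$ of finite trace. There is a unitary $u\in\A$ such that $\nor{q_ju\vphi}^2=K_\vphi(\tau(q_j))$ for all $j$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a totally ordered set of projections of finite trace, and let $q$ be a projection of finite trace. We claim that a projection of trace $\tau(q)$ can be added to $\mathcal N$ so that it stays totally ordered. Put
\[
f=\sup\{e\in\mathcal N:\tau(e)\le\tau(q)\},\qquad
g=\inf\{e\in\mathcal N:\tau(e)>\tau(q)\},
\]
where $\sup\emptyset=0$ and $\inf\emptyset=1$. Then $f\le g$. Since $\tau$ is normal and is finite on $\mathcal N$, we also have $\tau(f)\le\tau(q)\le\tau(g)$. Using (C1) twice, choose $q'\le q$ with $q'\sim f$, and then $h\le g-f$ with $h\sim q-q'$. The projection $f+h$ has trace $\tau(q)$ and lies between $f$ and $g$, which proves the claim.

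Starting from $\mathcal N=\{e^\vphi_\lambda:\lambda>0\}$, add in turn projections $p_1,\dots,p_m$ with $\tau(p_j)=\tau(q_j)$. As $\tau$ is faithful, $p_1\le\dots\le p_m$. Set $p_0=q_0=0$. By (C2), $p_j-p_{j-1}\sim q_j-q_{j-1}$ for $1\le j\le m$, and $p_m^\perp\sim q_m^\perp$. The corresponding partial isometries add up to a unitary $u$ with $up_j=q_ju$. By the equality case of Lemma~\ref{l:kyfan},
$\nor{q_ju\vphi}^2=\nor{p_j\vphi}^2=K_\vphi(\tau(q_j))$.
\end{proof}

We can now prove the theorem of Crann, Kribs, Levene and Todorov.

\begin{theorem}\label{t:main}
Let $\A\subseteq\BH$ be a semi-finite factor, with $H$ separable, and let $\psi,\vphi\in H$ be unit vectors. The following are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ is approximately convertible to $\vphi$ via $\locc(\A)$;
\item $\rho_\psi\prec\rho_\vphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Fix $0<s<\infty$ and put $\lambda=\mu_s(\rho_\vphi)$. If $\lambda=0$, then $K_\vphi(s)=1\ge K_\psi(s)$. Otherwise let $p=e^\psi_\lambda$ and $r=\tau(p)<\infty$. Lemmas~\ref{l:kyfan} and~\ref{l:sep} and Proposition~\ref{p:nec} give
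\[
K_\psi(r)=\nor{p\psi}^2\le K_\vphi(r).
\]
By \eqref{eq:mu}, the function $t\mapsto K_\psi(t)-\lambda t$ has a maximum at $r$. Since $\mu_t(\rho_\vphi)$ is non-increasing, $t\mapsto K_\vphi(t)-\lambda t$ has a maximum at $s$. Therefore
\[
K_\psi(s)-\lambda s\le K_\psi(r)-\lambda r\le K_\vphi(r)-\lambda r\le K_\vphi(s)-\lambda s .
\]

(ii)$\Rightarrow$(i). By Proposition~\ref{p:suf}, it is enough to show that $\om_\psi|_\A$ lies in the norm closed convex hull of the states $\om_{u\vphi}|_\A$, where $u$ ranges over the unitaries of $\A$. Suppose it does not. The Hahn--Banach theorem, applied in the hermitian part of $\A_*$, gives a self-adjoint $x\in\A$ with
\[
\om_\psi(x)>M:=\sup_u\om_{u\vphi}(x).
\]
After adding a multiple of $1$, we may assume that $x\ge0$.

Approximate $x$ in norm from below by $\sum_{j=1}^m\beta_jf_j$, where the $f_j$ are mutually orthogonal spectral projections of $x$ and $\beta_1\ge\dots\ge\beta_m\ge\beta_{m+1}:=0$. By semi-finiteness, the subprojections of $f_j$ of finite trace increase to $f_j$. We may thus choose the approximation, and projections $f_j'\le f_j$ of finite trace, so that $y=\sum_j\beta_jf_j'$ satisfies
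\[
y\le x\qquad\text{and}\qquad\om_\psi(y)>M .
\]
Write $y=\sum_j\gamma_jq_j$, where $q_j=f_1'+\dots+f_j'$ and $\gamma_j=\beta_j-\beta_{j+1}\ge0$. Let $u$ be the unitary given by Lemma~\ref{l:align}. By Lemma~\ref{l:kyfan} and (ii),
\[
\om_\psi(y)\le\sum_j\gamma_jK_\psi(\tau(q_j))\le\sum_j\gamma_jK_\vphi(\tau(q_j))
=\om_{u\vphi}(y)\le\om_{u\vphi}(x)\le M,
\]
a contradiction.
\end{proof}

The reduction to one-way conversion \cite[Corollary 4.12]{cklt} now follows from the proof, and it extends to separable channels.

\begin{corollary}\label{c:oneway}
For a semi-finite factor $\A$, approximate convertibility of unit vectors is the same relation for each of the following classes: $\locc^l(\A)$, $\locc^r(\A)$, $\locc(\A)$, and the separable channels.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:sep}, the last class contains the others. The proof of (i)$\Rightarrow$(ii) used only separability, and the proof of (ii)$\Rightarrow$(i) produced maps in $\locc^l(\A)$. For $\locc^r(\A)$, apply the same reasoning to $\A'$, which is again a semi-finite factor \cite[Section V.2]{tak} and has the same separable channels.
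\end{proof}

\begin{remark}
The statement about convex hulls proved in (ii)$\Rightarrow$(i) is due to Hiai \cite[Theorem 2.5]{hiai}. Separation followed by a rearrangement inequality is a standard way to prove results of this kind; see \cite{au,hn} for the general theory and \cite{mns} for a recent instance.

The estimate \eqref{eq:bob} is a variant of the fact that nearby states have nearby purifications \cite{uhlmann,ksw}. The contraction $T$ is the one from the textbook proof of the commutant Radon--Nikodym theorem, with an extra summand to absorb the error. Absorbing an error into a positive term in this way is familiar from the theory of smooth entropies \cite{dr}. Because it is Bob who measures, $T$ supplies the whole protocol. In \cite{cklt}, Alice's measurement and Bob's corrections are constructed separately.
\end{remark}

\section{Outlook}

The proof of Theorem~\ref{t:main} uses the factor hypothesis only in Lemma~\ref{l:align}. Thus (i)$\Rightarrow$(ii) holds for every semi-finite von Neumann algebra and every normal semi-finite faithful trace on it. Majorisation with respect to a single trace is not sufficient in that generality, as the abelian example in \cite[Remark 5.5]{cklt} shows. Proposition~\ref{p:suf} uses no trace and holds for algebras of any type; for the full criterion in type III factors we refer to \cite{lsww}. Finally, the separation argument gives no bound on the number of outcomes of Bob's measurement. A quantitative version of that step would bound the classical communication needed to reach a given accuracy.

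\end{document}
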